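\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}[1]{\{0,1\}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Range}{\mathrm{Range}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\SE}{\mathsf{S_2E}}
\newcommand{\STIME}{\mathsf{S_2TIME}}
\newcommand{\FSP}{\mathsf{FS_2P}}
\newcommand{\ZPE}{\mathsf{ZPE}}
\newcommand{\Avoid}{\textnormal{\textsc{Avoid}}}
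\newcommand{\MS}{\textnormal{\textsc{Missing-String}}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\prv}{\mathsf{prev}}
\newcommand{\jmp}{\mathsf{jump}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\END}{\mathsf{end}}

\title{Symmetric Exponential Time Requires Near-Maximum Circuit Size\\ Even When the Proof Is the Truth Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the truth tables of $n$-bit Boolean functions can be linearly ordered, with comparisons in time $8^n\poly(n)$, so that the largest table has circuit complexity above $2^n/n$ for all large $n$. Thus $\SE$ contains a language of near-maximum circuit complexity for which a prover sends nothing but the $2^n$-bit truth table. Earlier protocols (Chen, Hirahara, and Ren; Li; Korten and Pitassi) use proofs of length $\Omega(4^n)$. The same language is decided with zero error using $2^n$ random bits and $(1+\eps)2^n$ queries to an $\NP$ oracle.

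These bounds follow from a theorem about range avoidance: every circuit $C\colon\bs{\ell}\to\bs{\ell+1}$ induces a polynomial-time linear order on its codomain whose largest element is a non-output. This gives single-valued algorithms for range avoidance that are optimal among black-box algorithms. Their proof length, randomness, and number of $\NP$ queries are optimal up to a factor $1+\eps$, and the number of rounds of a parallel variant is optimal up to a constant factor.

Our arguments relativize. The main idea is to store the whole history of Korten's reduction in a random-access list whose cells are inputs of $C$.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Most Boolean functions on $n$ bits need circuits of size at least $2^n/n$, which is within a factor $1+o(1)$ of the maximum \cite{Sha49,FM05}. A circuit lower bound of this strength amounts to singling out one such function with limited resources. This leads to a basic question.
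\begin{quote}
What resources are needed to define one function of near-maximum circuit complexity?
\end{quote}

For a long time the best answers lay at the third level of the exponential hierarchy \cite{Kan82,MVW99}. Chen, Hirahara, and Ren \cite{CHR24} brought the answer down to the second level by proving $\SE/_1\not\subset\mathsf{SIZE}[2^n/n]$. Li \cite{Li24} removed the advice and obtained hardness on all large input lengths. Korten and Pitassi \cite{KP24} then placed the hard language in a subclass of $\SE$ defined by the linear ordering principle. In another direction, near-maximum lower bounds hold infinitely often for $\mathsf{AMEXP}/_{2^{n^\eps}}$ \cite{CLL25} and for $\E^{\mathsf{prMA}}/_1$ \cite{RW26}.

In an $\SE$ protocol, two competing provers each send one proof to a deterministic referee. The length of these proofs measures how far the protocol is from a deterministic algorithm. With proofs of length $O(n)$ the class is just $\E$. On the other hand, $2^n$ bits are enough to write down any function. The known protocols use far more than that.

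\begin{question}\label{q:main}
Can a function of near-maximum circuit complexity be defined with proofs no longer than its own truth table? More generally, what proof length and how many $\NP$ queries does a single-valued algorithm for range avoidance need?
\end{question}

\paragraph{The quadratic overhead.}
Let $\ell\approx 2^n$ be the number of bits that describe a circuit of size $2^n/n$. The protocols above certify the outcome of a search lasting $2^{\Theta(\ell)}$ steps. In \cite{CHR24}, the certificate has at least $\ell^{10}$ bits. In \cite{Li24}, it is the stack of a post-order traversal of a binary tree of depth $\Theta(\ell)$, and \cite{KP24} builds on that construction. The stack holds up to $\Theta(\ell)$ labels of $\ell$ bits each, so the proof length is $\Theta(4^n)$. Cai's simulation of symmetric alternation with an $\NP$ oracle \cite{Cai07} retrieves whole proofs from the oracle, and so inherits this overhead.

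\subsection{Our Results}

\subsubsection{Near-maximum circuit lower bounds with short proofs}

We answer Question~\ref{q:main} by showing that no certificate is needed beyond the truth table. The referee compares the two proposed tables and keeps the larger one.

\begin{theorem}\label{thm:main}
There are linear orders $\prec_n$ on $\bs{2^n}$, uniformly decidable in time $8^n\poly(n)$, such that for all large $n$ the largest element of $\prec_n$ is the truth table of a function with circuit complexity greater than $2^n/n$.

Consequently, the language $L_\star$ with these truth tables is in $\STIME[8^n\poly(n)]$, with proofs of length $2^n$ that depend only on the input length.
\end{theorem}

Theorem~\ref{thm:main} implies the $2^n/n$ lower bounds of \cite{CHR24,Li24,KP24}, and it reduces the proof length from $\Theta(4^n)$ to $2^n$. It also shows that a $\mathsf{coNP}$ property, namely ``no table is larger'', holds for exactly one table of each length, and that this table has near-maximum complexity. For smaller size bounds $s$, proofs of $s\log s+O(s)$ bits suffice (Corollary~\ref{cor:range}).

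The corresponding lower bound for $\ZPE^\NP$ improves in the same way.

\begin{theorem}\label{thm:zpe}
For every $\eps>0$, there is a zero-error $2^{O(n)}$-time algorithm for $L_\star$ that, for large $n$, uses $2^n$ random bits and at most $(1+\eps)2^n$ queries to an $\NP$ oracle. A variant uses $O(2^n/n)$ rounds of parallel queries.
\end{theorem}

\subsubsection{Optimal algorithms for the range avoidance problem}

In the range avoidance problem, $\Avoid$ \cite{KKMP21,Kor21}, the input is a circuit $C\colon\bs{\ell}\to\bs{m}$ with $m>\ell$, and the task is to find a string outside its range. An algorithm is \emph{single-valued} if it always produces the same solution for a given $C$. Our main technical result is the following.

\begin{theorem}\label{thm:order}
For every circuit $C\colon\bs{\ell}\to\bs{m}$ with $m>\ell$ there is a linear order $\prec_C$ on $\bs{m}$ whose largest element is not in $\Range(C)$. One deterministic algorithm decides $y\prec_C y'$ in time $\poly(m)$, given oracle access to $C$.
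\end{theorem}

In the language of \cite{KP24}, this reduces $\Avoid$ to the linear ordering principle with the identity as the map on solutions. It applies to every explicit construction problem that reduces to $\Avoid$ \cite{Kor21}.

\begin{corollary}\label{cor:avoid}
For every $\eps>0$, $\Avoid$ on circuits with $\ell$ inputs has
\begin{enumerate}
\item a single-valued $\FSP$ algorithm with proofs of $\ell+1$ bits, and
\item a single-valued zero-error polynomial-time algorithm that computes any requested bit of the solution using $\ell+1$ random bits and, for large $\ell$, at most $(1+\eps)\ell$ queries to an $\NP$ oracle. A variant computes the whole solution in $O(\ell/\log\ell)$ rounds of parallel queries.
\end{enumerate}
\end{corollary}

These algorithms, like those of \cite{CHR24,Li24,KP24}, use $C$ only by evaluating it. For such \emph{black-box} algorithms, each of our bounds is tight.

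\begin{theorem}\label{thm:lower}
Consider single-valued black-box algorithms that solve $\Avoid$ on every function $C\colon\bs{\ell}\to\bs{m}$ in time $\poly(\ell)$, where $m\le\poly(\ell)$. Each lower bound below holds even if the other resources are arbitrary polynomials in $\ell$.
\begin{center}\upshape
\begin{tabular}{lll}
\hline
Resource & Corollary~\ref{cor:avoid} & Lower bound\\
\hline
Proof length ($\FSP$) & $\ell+1$ & $\ell-O(\log\ell)$\\
Random bits (with an $\NP$ oracle) & $\ell+1$ & $\ell-O(\log\ell)$\\
$\NP$ queries per output bit & $(1+\eps)\ell$ & $\ell-O(\log\ell)$\\
Rounds of $\NP$ queries & $O(\ell/\log\ell)$ & $\Omega(\ell/\log\ell)$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\subsection{Intuitions}

\paragraph{Inputs of $C$ as memory cells.}
The reduction of Je\v{r}\'abek and Korten \cite{Jer04,Kor21} can be read as follows. Suppose $C$ has large stretch. To store a record, find a preimage of it under $C$, and use that preimage as a pointer. To follow the pointer, evaluate $C$. If a record cannot be stored, it is a solution to $\Avoid$. There are only $2^\ell$ pointers, so any process that keeps storing new records must find a solution. A fixed rule for choosing among preimages makes the solution canonical.

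The simplest such process builds a linked list. Its $t$-th record holds the number $t$ and the pointer $w_{t-1}$ to the previous record. The last pointer determines the entire run, so it is a natural $\ell$-bit certificate. However, a referee would need exponential time to walk back through the list.

\paragraph{One more pointer.}
We let the $t$-th record also hold a pointer to an earlier record, chosen as in Myers's random-access stack \cite{Mye83}. Every record can then be reached from the last one in $O(\ell)$ steps. Following these extra pointers lists exactly the stack of a post-order traversal. So the stack that Li's prover sends is now stored inside $C$, and one pointer gives access to it.

\subsection{Proof Overview}

\paragraph{Ordering the pointers.}
A dishonest pointer may lead to records whose links contradict each other. We fix one route to each position, so that \emph{every} string $w\in\bs{\ell}$ determines a sequence, called its trace. As in the selectors of \cite{CHR24,Li24}, two traces are compared where they first differ. At that position a legal step beats stopping, and stopping beats an illegal step. The largest trace is therefore a legal run that cannot be continued.

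\paragraph{Ordering the outputs.}
When the stretch is small, a record is stored a few bits at a time, and the process may stop partway through. We begin each record with the previous pointer. Then the string that could not be stored can be unwound to that pointer, and hence to the whole history. This is why the solution can serve as its own certificate.

\paragraph{Finding the maximum with few queries.}
We take the maximum over samples of increasing size, ending with the whole domain. Each sample has only polynomially many elements above the previous maximum. We ask the oracle only for the \emph{number} of these elements. By the census technique \cite{Mah82}, the numbers let a nondeterministic machine recover the elements themselves.

\subsection{Discussions}

\paragraph{What we do not prove.}
We reduce the resources used within $\SE$ and $\ZPE^\NP$. We do not obtain a lower bound for $\E^\NP$ or $\mathsf{MAEXP}$, and our results are incomparable with \cite{CLL25,RW26}. If $\prec_n$ were induced by an integer score computable in time $2^{O(n)}$, binary search would put $L_\star$ in $\E^\NP$. The bound on random bits in Theorem~\ref{thm:lower} rules out a black-box construction of such a score.

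Theorem~\ref{thm:lower} does not exclude shorter proofs that exploit the structure of Boolean circuits. A polynomial saving would have major consequences, though. Given proofs of length $P=2^{(1-\delta)n}$, we could pad inputs to length $P$ and try all pairs of proofs. This would give a language in $\E$ that needs size $P^{1+\delta}$ on infinitely many lengths $P$. Even for $\E^\NP$, a lower bound of $\Omega(P\log P)$ is open \cite{CGGM26}.

\paragraph{The Missing-String problem.}
Here the input is a list of $M$ strings, and the task is to output a string not on the list \cite{VW23}. When the list covers at most half of all strings, Li's algorithm gives depth-$3$ circuits of quasi-polynomial size and quasi-polynomial top fan-in. We lower the top fan-in to $2M$, which is nearly optimal for polylogarithmic bottom fan-in (Corollary~\ref{cor:ms} and Remark~\ref{rem:ms}). We do not know whether the total size can be made polynomial.

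\section*{Organization}
Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:order} constructs the order $\prec_C$. Sections~\ref{sec:s2} and~\ref{sec:zpe} derive the results for $\SE$ and $\ZPE^\NP$. Section~\ref{sec:lower} proves the black-box lower bounds.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[t]=\{1,\dots,t\}$ and use $\circ$ for concatenation. Logarithms are to base two. Circuit size counts gates, which may be arbitrary Boolean functions of two inputs. Running times refer to random-access machines, and $\widetilde O$ hides polylogarithmic factors.

\subsection{Complexity Classes and Single-Valued Algorithms}

\begin{definition}[\cite{Can96,RS98}]
A language $L$ is in $\STIME[T(n)]$ \emph{with proofs of length $a(n)$} if some deterministic $O(T(n))$-time referee $V$ has the following property. For every $x\in\bs{n}$ there are $\pi_1,\pi_2\in\bs{a(n)}$ such that
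\[
V(x,\pi_1,\pi)=V(x,\pi,\pi_2)=L(x)\qquad\text{for all }\pi\in\bs{a(n)}.
\]
The class $\SE$ is obtained by allowing $a(n),T(n)\le 2^{O(n)}$.
\end{definition}

A \emph{single-valued $\FSP$ algorithm} \cite{CHR24} is defined in the same way, with polynomial time and with a solution $y_x$ in place of the bit $L(x)$. A \emph{single-valued zero-error algorithm} outputs a fixed answer with probability at least $2/3$, and otherwise outputs $\bot$.

\subsection{The Truth Table Generator}

We use a version of the encoding of Frandsen and Miltersen \cite{FM05}. Put
\[
\ell_{n,s}=(s+1)\bigl(6+\lceil\log(n+s)\rceil\bigr).
\]

\begin{fact}\label{fact:tt}
For $s\ge n$ there is a map $\TT_{n,s}\colon\bs{\ell_{n,s}}\to\bs{2^n}$ whose range contains the truth table of every $n$-input circuit of size at most $s$. Each output bit is computable in time $\widetilde O(s)$. If $n$ is large and $s\le 2^n/n$, then $\ell_{n,s}\le 2^n-2^n/n$.
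\end{fact}

\begin{proof}
Search the circuit depth-first from its output, and number the gates in order of first visit. On the first visit to a gate, write a flag bit and four bits for its type. On a visit to an input or to a gate seen before, write the opposite flag and an index of $\lceil\log(n+s)\rceil$ bits. The visits form a full binary tree with at most $s$ internal nodes and $s+1$ leaves. So the encoding has at most $\ell_{n,s}$ bits, and we pad it to that length.

The map $\TT_{n,s}$ decodes and evaluates the circuit, and sends invalid encodings to the all-zero table. Finally, for large $n$ and $s\le2^n/n$,
\[
\ell_{n,s}\le(2^n/n+1)(n-\log n+8)\le 2^n-2^n/n.\qedhere
\]
\end{proof}

\section{Ordering the Codomain}\label{sec:order}

This section proves the following quantitative form of Theorem~\ref{thm:order}.

\begin{theorem}\label{thm:order-full}
Let $1\le\ell<m$, $d=m-\ell$, and $k=\lceil(2\ell+1)/d\rceil$. For every function $C\colon\bs{\ell}\to\bs{m}$ there is a linear order $\prec_C$ on $\bs{m}$ whose largest element is not in $\Range(C)$. One deterministic algorithm decides $y\prec_C y'$ with $O(k^2\ell)$ evaluations of $C$ and $\widetilde O(k^2\ell m)$ additional time.
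\end{theorem}

We first work with an arbitrary function $D\colon\bs{\ell}\to\bs{3\ell+1}$ of large stretch. In Section~\ref{sec:lift} we build $D$ from $C$. Put $T=2^{\ell+1}$. We read a string of length $3\ell+1$ as a \emph{record} in $\bs{\ell}\times\bs{\ell}\times[T]$, and write
\[
D(w)=\bigl(\prv(w),\jmp(w),\len(w)\bigr).
\]

\subsection{Traces}

Take the perfect binary tree with $2^{\ell+2}-1\ge T+1$ nodes, and number the nodes $1,2,\dots$ in post-order. The subtree of a node $t$ is then an interval $\{p(t)+1,\dots,t\}$, and this defines $p(t)$. The \emph{spine} of $t$ is the list of positive numbers among $t,p(t),p(p(t)),\dots$. For example, $p(1),\dots,p(7)$ are $0,1,0,3,4,3,0$, and the spine of $5$ is $5,4,3$.

\begin{fact}\label{fact:post}
\begin{enumerate}
\item An internal node $t$ has right child $t-1$ and left child $p(t-1)$, and $p(p(t-1))=p(t)$.
\item The subtrees of the nodes on the spine of $t$ partition $[t]$. The spine has at most $\ell+2$ nodes.
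\end{enumerate}
\end{fact}

\begin{proof}
Post-order lists the left subtree, then the right subtree, then the root, which gives the first item. The partition follows from the definition of $p$. Apart from $t$, the spine consists of the left children of those ancestors that have $t$ in their right subtree. A node has at most $\ell+1$ proper ancestors.
\end{proof}

A \emph{state} is either a string in $\bs{\ell}$ or a special symbol $\diamond$.

\begin{definition}[Trace]\label{def:trace}
The trace $\sigma(\diamond)$ is the empty sequence. For $w\in\bs{\ell}$, let $t=\len(w)$, and label the nodes in $[t]$ by these rules.
\begin{enumerate}
\item[(i)] Node $t$ has label $w$.
\item[(ii)] If a node $v$ on the spine of $t$ has label $u$, and $p(v)>0$, then $p(v)$ has label $\jmp(u)$.
\item[(iii)] If an internal node has label $u$, then its right child has label $\prv(u)$ and its left child has label $\jmp(\prv(u))$.
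\end{enumerate}
The trace $\sigma(w)$ is the sequence of labels of the nodes $1,\dots,t$.
\end{definition}

Rules (i) and (ii) label the spine, and rule (iii) labels the proper descendants of its nodes. By Fact~\ref{fact:post}, every node in $[t]$ is labeled exactly once. Since $\sigma(w)$ ends with $w$, distinct states have distinct traces. Since rule (iii) does not depend on the state, we also have the following.

\begin{fact}\label{fact:subtree}
If two traces have the same label at a node, they agree on its whole subtree.
\end{fact}

Next we describe the sequences that an honest process produces. From now on, a \emph{sequence} consists of at most $T$ strings from $\bs{\ell}$, and we use the convention $w_0=0^\ell$.

\begin{definition}[Legal sequences]
For a sequence $\alpha=(w_1,\dots,w_{t-1})$, define the record
\[
\nxt(\alpha)=\bigl(w_{t-1},\,w_{p(t)},\,\min\{t,T\}\bigr).
\]
A string $w$ is \emph{legal after $\alpha$} if $D(w)=\nxt(\alpha)$. A sequence is \emph{legal} if each of its entries is legal after the entries before it.
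\end{definition}

\begin{lemma}\label{lem:legal}
Every legal sequence has length at most $2^\ell$ and is the trace of a state.
\end{lemma}

\begin{proof}
The empty sequence is $\sigma(\diamond)$. Let $(w_1,\dots,w_t)$ be legal, with $1\le t\le T$. For every $v\in[t]$,
\[
\prv(w_v)=w_{v-1},\qquad \jmp(w_v)=w_{p(v)},\qquad \len(w_v)=v.
\]
By the last equation the entries are distinct, so $t\le2^\ell$.

We claim that $\sigma(w_t)$ gives each node $v\in[t]$ the label $w_v$. This holds for $v=t$. Suppose it holds for $v$. If rule (ii) applies, it gives $p(v)$ the label $\jmp(w_v)=w_{p(v)}$. If rule (iii) applies, it gives the right child $v-1$ the label $w_{v-1}$, and the left child $p(v-1)$ the label $\jmp(w_{v-1})=w_{p(v-1)}$. The claim follows by induction.
\end{proof}

\subsection{A Linear Order on States}

For each sequence $\alpha$, rank the symbols in $\bs{\ell}\cup\{\END\}$ by
\[
\text{strings not legal after }\alpha\quad<\quad\END\quad<\quad\text{strings legal after }\alpha,
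\]
using lexicographic order within the first group and within the last. To compare two distinct sequences, append $\END$ to both and let $\alpha$ be their longest common prefix. The larger sequence is the one whose next symbol ranks higher after $\alpha$.

This is a linear order. Indeed, the sequences with $\END$ appended are the leaves of their prefix tree. We have ordered the children of each node of that tree, and our order is the resulting left-to-right order of its leaves. We order the states by their traces.

\begin{lemma}\label{lem:top}
If $x_\star$ is the largest state, then $\nxt(\sigma(x_\star))\notin\Range(D)$.
\end{lemma}

\begin{proof}
Suppose $\sigma(x_\star)$ is not legal, and let $\alpha$ be its longest legal prefix. The entry that follows $\alpha$ ranks below $\END$, so $\alpha$ is larger than $\sigma(x_\star)$. By Lemma~\ref{lem:legal}, $\alpha$ is the trace of a state, a contradiction. Hence $\sigma(x_\star)$ is legal, and its length is at most $2^\ell<T$.

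Now suppose $D(w)=\nxt(\sigma(x_\star))$. Appending $w$ to $\sigma(x_\star)$ gives a larger sequence that is still legal. By Lemma~\ref{lem:legal} it is the trace of a state, again a contradiction.
\end{proof}

Traces can be exponentially long, but the order is easy to compute.

\begin{lemma}\label{lem:compare}
Given states $x$ and $x'$, one can compute $\nxt(\sigma(x))$ and compare $x$ with $x'$ using $O(\ell)$ evaluations of $D$ and $\widetilde O(\ell^2)$ additional time.
\end{lemma}

\begin{proof}
We store each node together with the size of its subtree. The spine of a node is found by one descent from the root. Each step below then takes $O(1)$ evaluations of $D$ and $O(1)$ additions, shifts, and comparisons of $O(\ell)$-bit numbers.

\paragraph{Rewinding.}
Given $w$ and $1\le e\le\len(w)$, we compute the labels in $\sigma(w)$ of the spine of $e$. Start with a stack holding the labeled spine of $\len(w)$, obtained from rules (i) and (ii), with the largest node on top. While the top node $v$ exceeds $e$, do the following.
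\begin{itemize}
\item If $p(v)\ge e$, pop $v$.
\item Otherwise $e$ is a proper descendant of $v$. Pop $v$, then push its left child and its right child, labeled by rule (iii).
\end{itemize}
By Fact~\ref{fact:post}, the stack always holds the labeled spine of its top node. That node decreases in each step and never drops below $e$. The second case occurs at most once for each proper ancestor of $e$. So $O(\ell)$ nodes are ever pushed, and the procedure takes $O(\ell)$ steps.

In particular, any entry of a trace can be read in $O(\ell)$ steps. Two such reads give $\nxt(\alpha)$ for any prefix $\alpha$ of a trace.

\paragraph{Finding the longest common prefix.}
Let $x\ne x'$, and let $e$ be the length of the shorter trace. If $e=0$, the common prefix is empty. Otherwise compute the labeled spine of $e$ in both traces. If all these labels agree, then the common prefix has length $e$, by Facts~\ref{fact:post} and~\ref{fact:subtree}.

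If not, let $v$ be the smallest spine node whose labels differ. By the same two facts,
\begin{equation}\label{eq:inv}
\text{the traces differ at $v$ and agree on $[p(v)]$.}
\end{equation}
While $v$ is internal, compute the labels of its children in both traces. If they differ at the left child, move there. If they agree at the left child and differ at the right child, move to the right child. If they agree at both, stop.

Both moves preserve \eqref{eq:inv}. The left child has the same value of $p$ as $v$. When we move to the right child, the traces agree on the left subtree by Fact~\ref{fact:subtree}. After at most $\ell+1$ moves, we reach a leaf or a node where both children agree. In either case the traces agree on $[v-1]$, so the common prefix has length $v-1$.

\paragraph{Deciding the order.}
Let $\alpha$ be the common prefix. Compute $\nxt(\alpha)$ and the symbol that follows $\alpha$ in each trace. At most two more evaluations of $D$ determine which symbol ranks higher.
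\end{proof}

\subsection{From States to Outputs}\label{sec:lift}

\begin{proof}[Proof of Theorem~\ref{thm:order-full}]
We increase the stretch by iterating $C$, as in \cite{Kor21}. Define maps $U_i\colon\bs{m}\to\bs{\ell+id}$ by $U_1(y)=y$ and
\begin{equation}\label{eq:unfold}
U_{i+1}(w\circ b)=U_i(C(w))\circ b\qquad\text{for }w\in\bs{\ell},\ b\in\bs{d}.
\end{equation}
Since $\ell+kd\ge3\ell+1$, we may let $D(w)$ be the first $3\ell+1$ bits of $U_k(C(w))$. One evaluation of $D$ takes $k$ evaluations of $C$ and $\widetilde O(km)$ additional time. We use the order on states given by this $D$.

\paragraph{The order.}
For a state $x$, let $R(x)$ be the record $\nxt(\sigma(x))$, padded with zeros to length $\ell+kd$. A \emph{reading} of $y\in\bs{m}$ is a pair $(x,i)$, with $x$ a state and $i\in[k]$, such that $U_i(y)$ is a prefix of $R(x)$. Order such pairs first by $x$ and then by $i$. Let $\key(y)$ be the largest reading of $y$, or $-\infty$ if there is none. The order $\prec_C$ sorts strings by their keys and breaks ties lexicographically. It is clearly a linear order.

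\paragraph{The largest element is a non-output.}
Let $y_\star$ be the largest string and $x_\star$ the largest state. The $m$-bit prefix of $R(x_\star)$ has the reading $(x_\star,1)$. Hence $\key(y_\star)=(x_\star,i)$ for some $i\in[k]$. Suppose that $y_\star=C(w)$.
\begin{itemize}
\item If $i<k$, let $b$ be the $d$ bits of $R(x_\star)$ that follow the prefix $U_i(y_\star)$. By \eqref{eq:unfold}, the string $w\circ b$ has the reading $(x_\star,i+1)$. This contradicts the choice of $y_\star$.
\item If $i=k$, then $U_k(C(w))=R(x_\star)$, so $D(w)=\nxt(\sigma(x_\star))$. This contradicts Lemma~\ref{lem:top}.
\end{itemize}

\paragraph{Running time.}
If $x\ne\diamond$, then the first $\ell$ bits of $R(x)$ are the last entry of $\sigma(x)$, which is $x$ itself. So in a reading $(x,i)$ of $y$, the state $x$ is either $\diamond$ or the $\ell$-bit prefix of $U_i(y)$. This leaves $2k$ candidates. Testing them, selecting the largest, and comparing two keys take $O(k)$ computations of maps $U_i$ and $O(k)$ applications of Lemma~\ref{lem:compare}. The total is $O(k^2\ell)$ evaluations of $C$ and $\widetilde O(k^2\ell m)$ additional time.
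\end{proof}

\section{Circuit Lower Bounds for \texorpdfstring{$\SE$}{S2E}}\label{sec:s2}

\subsection{The Truth Table as a Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$, let $s=\lfloor2^n/n\rfloor$, and let $\prec_n$ be the order $\prec_C$ for $C=\TT_{n,s}$. For the finitely many other $n$, use lexicographic order.

By Theorem~\ref{thm:order-full} and Fact~\ref{fact:tt}, the largest table has no circuit of size $s$. The stretch is $d\ge2^n/n$, so $k=O(n)$. A comparison therefore takes $2^n\poly(n)$ evaluations of $C$, each in time $4^n\poly(n)$, plus $4^n\poly(n)$ additional time.

On input $x\in\bs{n}$, the referee receives two tables and outputs the entry at position $x$ of the larger one. A prover who sends the largest table forces the answer $L_\star(x)$.
\end{proof}

The same argument covers all smaller size bounds.

\begin{corollary}\label{cor:range}
Let $s=s(n)$ be computable in time $\poly(s)$, with $n\le s\le2^n/n$ for large $n$. Some language in $\STIME[\poly(s)]$, with proofs of length $s\log s+O(s)$, has circuit complexity greater than $s$ for all large $n$.
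\end{corollary}

\begin{proof}
Let $C$ output the first $\ell_{n,s}+1$ bits of $\TT_{n,s}$. It is computable in time $\poly(s)$. As the truth table of the language, take the largest element of $\prec_C$ followed by zeros. Each prover sends $\ell_{n,s}+1=s\log s+O(s)$ bits.
\end{proof}

\begin{remark}[Relativization]
Theorem~\ref{thm:order-full} holds for arbitrary functions $C$. If an oracle gate is charged its fan-in (and at least one), the encoding in Fact~\ref{fact:tt} extends to oracle circuits with $O(s)$ extra bits to delimit argument lists. The length is still at most $2^n-2^n/n$ for large $n$. So our circuit lower bounds hold relative to every oracle.
\end{remark}

\subsection{Single-Valued \texorpdfstring{$\FSP$}{FS2P} Algorithms for Range Avoidance}

The next statement contains the first item of Corollary~\ref{cor:avoid} as the case $j=0$.

\begin{theorem}\label{thm:tradeoff}
For $0\le j\le\ell+1$, $\Avoid$ has a single-valued symmetric protocol with proofs of $\ell+1-j$ bits, whose referee runs in time $2^j\poly(m)$ with oracle access to $C$.
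\end{theorem}

\begin{proof}
Truncate $C$ to its first $\ell+1$ output bits. A non-output of the truncation, padded with zeros, is a non-output of $C$. The referee extends each of the two proofs to $\ell+1$ bits in all possible ways. It outputs the largest of these strings in the order of the truncated circuit, padded with zeros. A prover who sends a prefix of the largest element forces that element to be chosen.
\end{proof}

\begin{corollary}\label{cor:ms}
Let $2\le M\le2^{m-1}$. Then $\MS$ for $M$ strings of length $m$ is solved by OR--AND--OR circuits, one for each output bit, with top fan-in less than $2M$, bottom fan-in $\polylog M$, and size $2^{\polylog M}$.
\end{corollary}

\begin{proof}
Let $\ell=\lceil\log M\rceil$. Repeat a string to make the list have $2^\ell$ entries, and truncate the entries to $\ell+1$ bits. The result is the table of a function $C$. We output the largest element of $\prec_C$, padded with zeros.

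For $j\le\ell+1$, output bit $j$ is the OR, over the $2^\ell<2M$ strings $y$ with $y_j=1$, of the statement that $y'\prec_C y$ for all $y'\ne y$. Each comparison is a decision tree of depth $\poly(\ell)$ in the input bits. So the statement is a CNF of width $\poly(\ell)$ and size $2^{\poly(\ell)}$.
\end{proof}

\section{Circuit Lower Bounds for \texorpdfstring{$\ZPE^\NP$}{ZPE with an NP oracle}}\label{sec:zpe}

It is known that random sampling finds the maximum of a linear order with an $\NP$ oracle \cite{Cai07,KP24}. Here we do so with about one query and one random bit for each bit of an element.

\subsection{Small-Bias Lists}

A list $G$ of strings in $\bs{m}$ has \emph{bias at most $\lambda$} if $|\mathbb E_{g\in G}(-1)^{\langle a,g\rangle}|\le\lambda$ for every nonzero $a\in\bs{m}$. We write $b\oplus G$ for the list obtained by adding $b$ to each entry.

\begin{lemma}[\cite{AGHP92}, with the fields constructed by \cite{Sho90}]\label{lem:aghp}
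For all $m\ge1$ and $e\ge0$ there is a list of $4^e$ strings in $\bs{m}$ with bias at most $m/2^e$. The entry at a given position is computable in time $\poly(m,e)$.
\end{lemma}

We need the following standard hitting property.

\begin{lemma}\label{lem:hit}
Let $G$ have bias at most $\lambda$, and let $A\subseteq\bs{m}$ have density $\mu>0$. For uniformly random $b$, the list $b\oplus G$ misses $A$ with probability at most $\lambda^2/\mu$.
\end{lemma}

\begin{proof}
The function $F(b)=\mathbb E_{g\in G}\mathbf 1_A(b\oplus g)$ has mean $\mu$. Each of its nonconstant Fourier coefficients is, in absolute value, at most $\lambda$ times that of $\mathbf 1_A$. By Parseval's identity, its variance is at most $\lambda^2\mu$. Chebyshev's inequality gives $\Pr[F(b)=0]\le\lambda^2/\mu$.
\end{proof}

\subsection{Finding the Largest Element}

\begin{theorem}\label{thm:max}
For every $\eps>0$ there is a zero-error polynomial-time algorithm with an $\NP$ oracle that does the following. Given a circuit computing a linear order $\prec$ on $\bs{m}$ and an index $j\in[m]$, it computes the $j$-th bit of the largest element. It uses $m$ random bits and, for large $m$, at most $(1+\eps)m$ queries. A variant computes all $m$ bits in $O(m/\log m)$ rounds of parallel queries.
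\end{theorem}

\begin{proof}
We may assume $m\ge2$. Set
\[
K=\lceil3/\eps\rceil,\qquad h=\lceil K\log m\rceil,\qquad \tau=\lceil m/(2h)\rceil,\qquad \Lambda=200\,\tau^2m^2\,4^h\le\poly(m).
\]
For $0\le i<\tau$, let $G_i$ be the list from Lemma~\ref{lem:aghp} with $e=hi$. Let $G_\tau$ list all of $\bs{m}$. Then $|G_i|\le4^{hi}$ for all $i\le\tau$.

The algorithm draws one uniform string $b\in\bs{m}$. Put $B_i=b\oplus G_i$, and let $x_i$ be the largest entry of $B_0,\dots,B_i$. Thus $x_0$ is the single entry of $B_0$, and $x_\tau$ is the largest element of the order. For $i\in[\tau]$, let $I_i$ be the set of positions in $B_i$ whose entries are larger than $x_{i-1}$, and let $c_i=|I_i|$.

\paragraph{The counts are small.}
Fix $i\in[\tau]$ and put $\mu_i=10\tau m^2\,4^{-h(i-1)}$. Let $A_i$ consist of the $\min\{2^m,\lceil\mu_i2^m\rceil\}$ largest strings. Since $4^{h(i-1)}<2^m$, we have $\mu_i2^m\ge1$, so $A_i$ has density at most $2\mu_i$.

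Either $A_i$ contains all strings, or its density is at least $\mu_i$. By Lemma~\ref{lem:hit}, $B_{i-1}$ misses $A_i$ with probability at most $1/(10\tau)$. If it does not miss $A_i$, then every string larger than $x_{i-1}$ lies in $A_i$.

Each entry of $B_i$ is uniformly distributed. So the expected number of positions of $B_i$ with an entry in $A_i$ is at most $2\mu_i4^{hi}=20\tau m^24^h$. By Markov's inequality, this number reaches $\Lambda$ with probability at most $1/(10\tau)$. A union bound shows that, with probability at least $4/5$, we have $c_i<\Lambda$ for every $i$.

\paragraph{Learning the counts.}
A \emph{certificate} for numbers $a_1,\dots,a_i\le\Lambda$ consists of sets $J_1,\dots,J_i$, where $J_e$ is a set of exactly $a_e$ positions in $B_e$. We require every entry selected by $J_e$ to be larger than $x_0$ and larger than all entries selected by $J_1,\dots,J_{e-1}$. Whether a certificate exists is an $\NP$ question.

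The only certificate for $c_1,\dots,c_i$ is $I_1,\dots,I_i$. Indeed, suppose the first $e-1$ sets are $I_1,\dots,I_{e-1}$. Then the largest of $x_0$ and the entries they select is $x_{e-1}$. So the requirement on $J_e$ says exactly that $J_e\subseteq I_e$, and $|J_e|=c_e$ forces equality. The same reasoning shows that $c_1,\dots,c_{i-1},a$ has a certificate if and only if $a\le c_i$.

Given $c_1,\dots,c_{i-1}$, the algorithm therefore finds $\min\{c_i,\Lambda\}$ by binary search. If the result is $\Lambda$, it outputs $\bot$. Once it knows all the counts, it makes one more query. It asks whether there is a certificate for $c_1,\dots,c_\tau$ in which the largest of $x_0$ and the selected entries has $j$-th bit $1$. That string must be $x_\tau$, so the answer is correct.

\paragraph{Counting queries and rounds.}
Since $\tau\le m$, each binary search takes $\lceil\log(\Lambda+1)\rceil\le2h+4\log m+9$ queries. For large $m$, the total is at most
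\[
\Bigl(\frac m{2h}+1\Bigr)(2h+4\log m+9)+1\le\Bigl(1+\frac2K+o(1)\Bigr)m\le(1+\eps)m.
\]
In the variant, each binary search is replaced by $\Lambda$ parallel queries, and the last query is asked for all $j$ at once. This takes $\tau+1=O(m/\log m)$ rounds.
\end{proof}

Applying Theorem~\ref{thm:max} to $\prec_n$, with $m=2^n$, proves Theorem~\ref{thm:zpe}. For the second item of Corollary~\ref{cor:avoid}, truncate $C$ to $\ell+1$ output bits and apply the theorem to its order, with $\eps/2$ in place of $\eps$. The algorithm uses the order only through comparisons, so it is black-box in $C$.

\section{Lower Bounds for Black-Box Algorithms}\label{sec:lower}

We now view $C\colon\bs{\ell}\to\bs{m}$ as a table with $M=2^\ell$ entries. An \emph{$\NP$ query of cost $q$} is an OR of any number of decision trees, each reading at most $q$ entries. An \emph{$(R,r,Q,q)$-algorithm} receives an index $j\in[m]$ and $R$ random bits. It reads at most $q$ entries directly, and it makes at most $r$ rounds of at most $Q$ parallel $\NP$ queries of cost $q$. All other computation is free.

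Such an algorithm \emph{solves $\Avoid$} if for every $C$ there is a string $y_C\notin\Range(C)$ such that, for every $j$, it outputs the $j$-th bit of $y_C$ with probability at least $2/3$.

The next lemma combines Wilson's method of freezing accepting paths \cite{Wil85} with a potential argument in the style of Aaronson \cite{Aar06}.

\begin{lemma}\label{lem:plant}
Suppose an $(R,r,Q,q)$-algorithm solves $\Avoid$, and let $z=q(rQ+1)$. Then
\[
M\le mz\,2^R\qquad\text{and}\qquad M\le3mz\,(Q+1)^r.
\]
\end{lemma}

\begin{proof}
Let $W=(Q+1)^r$. If a run receives $a_i$ positive answers in round $i$, give it the \emph{score} $\sum_{i=1}^ra_i(Q+1)^{r-i}$. Scores lie in $\{0,\dots,W-1\}$. Let $\Phi(C)$ be the sum over $j$ of the expected score on index $j$. Fix a table $C$ that maximizes $\Phi$.

Consider the run on $C$ with index $j$ and random string $\rho$. For each positively answered query, choose one accepting decision tree. Let $Z(j,\rho)$ be the set of entries read by these trees or read directly. Then $|Z(j,\rho)|\le z$.

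For $w\in\bs{\ell}$, let $C_w$ be the table $C$ with entry $w$ replaced by $y_C$. Then $y_{C_w}\ne y_C$. So for some $j$, the runs on $C$ and $C_w$ with the same $\rho$ give different outputs with probability at least $1/3$.

Suppose $w\notin Z(j,\rho)$. If the two runs get the same oracle answers throughout, they have the same output and the same score. Otherwise, consider the first round in which the answers differ. Both runs ask the same queries in that round, and every positive answer on $C$ stays positive on $C_w$. So the run on $C_w$ gets more positive answers in that round, and its score is larger by at least $1$. If instead $w\in Z(j,\rho)$, the score drops by at most $W-1$. In all cases, the change in score is at least
\[
\mathbf 1[\text{the outputs differ}]-W\cdot\mathbf 1[w\in Z(j,\rho)].
\]
Average over $\rho$ and sum over $j$. Since $\Phi(C_w)\le\Phi(C)$, we obtain
\[
\sum_{j=1}^m\Pr_\rho[w\in Z(j,\rho)]\ge\frac1{3W}\qquad\text{for every }w.
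\]
In particular, the $m2^R$ sets $Z(j,\rho)$ cover all $M$ entries, which is the first bound. Summing over $w$ gives $mz\ge M/(3W)$, which is the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a polynomial-time algorithm with an $\NP$ oracle, $m$, $q$, $r$, and $Q$ are at most $\poly(\ell)$. The first bound of Lemma~\ref{lem:plant} gives $R\ge\ell-O(\log\ell)$. The second gives
\[
r\log(Q+1)\ge\ell-O(\log\ell).
\]
With $Q=1$ this is the bound on the number of queries. With $Q\le\poly(\ell)$ it is the bound on the number of rounds.

Now take a single-valued symmetric protocol with $a$-bit proofs, whose referee reads at most $q$ entries. The $j$-th bit of its output is $1$ exactly when some first proof forces that bit to be $1$ against all second proofs. For a fixed first proof, one $\NP$ query of cost $q$ decides whether this fails. We thus get a $(0,1,2^a,q)$-algorithm, and the first bound of Lemma~\ref{lem:plant} gives
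\[
mq\,(2^a+1)\ge2^\ell.
\]
For $m,q\le\poly(\ell)$ this implies $a\ge\ell-O(\log\ell)$.
\end{proof}

\begin{remark}\label{rem:ms}
The last inequality holds for every $q$. So the tradeoff in Theorem~\ref{thm:tradeoff} is optimal for every $j$, up to a factor $\poly(m)$ in the running time. Similarly, an OR--AND--OR circuit with top fan-in $F$ and bottom fan-in $q$ can be evaluated with $F$ parallel $\NP$ queries of cost $q$. Hence such circuits for $\MS$ on $M=2^\ell$ strings of length $m$ must have $F\ge M/(mq)-1$. For $m,q\le\polylog M$, this matches Corollary~\ref{cor:ms} up to a polylogarithmic factor.
\end{remark}

\end{document}
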